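# Suppression of dynamics by an arbitrarily small mismatch in coupled slow and fast systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two copies of a nonlinear system that run at different speeds can quench each other through diffusive coupling. This is known from examples with a fixed coupling and a large enough mismatch in time scales. We determine, for every system and every nonzero mismatch, exactly when some coupling matrix makes a common equilibrium linearly stable. For a generic system of dimension at least three no threshold in the mismatch exists, and the whole spectrum of the pair can be prescribed. For planar oscillators with attractive coupling a threshold does exist, and we find its exact value. We then consider networks. For generic systems of dimension at least four, and for saddle-foci in dimension three, a parity condition is necessary and sufficient for quenching to be possible on every connected network with unequal time scales. In particular, one slightly slower node can quench any connected network of Rössler or Lorenz systems.

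## 1 Introduction

Interacting units in chemistry, physiology and climate often obey similar laws but evolve at different rates. Such a difference can change the collective state qualitatively. The most drastic change is amplitude death (AD), in which coupling stabilizes an equilibrium that is unstable for each unit alone [1].

Death by frequency mismatch has been analysed for pairs and populations of limit cycle oscillators [2,3] and for weakly nonlinear networks [4]. Populations with diverse time scales were studied in [5]. Gupta and Ambika [6] coupled a slow and a fast copy of one system through a single variable. They found AD at sufficient mismatch for the Landau–Stuart, Rössler and Lorenz systems. Their later simulations on networks [7] indicate that, for the coupling used there, a minimum number of slow nodes is needed. In more general settings, Lee and Shim [8] reduce stability at strong coupling to that of a "blended" system, and Montanari, Zanin and Motter [9] study when heterogeneity improves stability. Barkai, Mirkin and Zelazo [10] show that diffusive coupling cannot stabilize agents that share their unstable dynamics. These works do not decide which equilibria a given time scale mismatch can stabilize.

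The model of [6] allows an arbitrary coupling matrix, and we settle the question in that generality. Theorem 1 classifies all equilibria of a pair, for every mismatch. Theorem 2 gives the least mismatch for planar oscillators over all attractive couplings. Theorem 3 shows that in higher dimension attractive coupling needs no minimum mismatch and no minimum number of slow nodes, on any connected network.

Three tools come from earlier work. We linearize the pole placement map at a degenerate feedback, an idea of Wang [11] in the form given by Rosenthal, Schumacher and Willems [12]. Their theorem concerns generic plants and does not cover the special family that arises here. We also use a factorization theorem of Sourour [13], and the linear case of the reduction in [8].

## 2 Coupled slow and fast systems

Consider $N$ copies of a $C^1$ vector field $F$ on $\mathbb R^n$,

$$\dot X_i=\tau_i\Big[F(X_i)+\epsilon G\sum_j w_{ij}(X_j-X_i)\Big],\qquad \tau_i>0,\quad w_{ij}\ge0, \tag{1}$$

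where $G$ is a real $n\times n$ matrix. Let $F(X^*)=0$, $A=DF(X^*)$ and $\chi_A(\lambda)=\det(\lambda-A)$. With $L$ the graph Laplacian and $D_\tau=\operatorname{diag}(\tau_i)$, the Jacobian at $X_1=\dots=X_N=X^*$ is

$$J=(D_\tau\otimes I)(I\otimes A-\epsilon L\otimes G).$$

As in [6], AD means that $J$ is Hurwitz, that is, all its eigenvalues have negative real part. The common equilibrium is then locally exponentially stable.

In this section $N=2$, $w_{12}=w_{21}=1$, $\tau_1=\tau\in(0,1)$ and $\tau_2=1$. Put

$$K=\epsilon G,\quad B=A-2K,\quad \delta=\frac{1-\tau}{1+\tau},\quad q=1-\delta^2,\quad r=\frac{\delta^2}{q}=\frac{(1-\tau)^2}{4\tau}.$$

Rescale an eigenvalue $s$ of $J$ as $\lambda=s(1+\tau)/(2\tau)$. The sum $\xi$ and the difference $\eta$ of the two perturbations satisfy

$$(\lambda-A)\xi+\delta\lambda\eta=0,\qquad \delta\lambda\xi+(\lambda-B)\eta=0.$$

The rescaled characteristic polynomial is therefore

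$$\chi(\lambda)=\det\big[(\lambda-B)(\lambda-A)-\delta^2\lambda^2\big]=\det\big[\lambda(q\lambda-A)-B(\lambda-A)\big]. \tag{2}$$

Its leading coefficient is $q^n$, and $\chi(0)=\det A\det B$. Hence a singular $A$ never gives AD. A Hurwitz $A$ needs no coupling. The following theorem covers every other case.

**Theorem 1.** *Fix any $\tau\in(0,1)$. Let $A$ be invertible and not Hurwitz, and let $\nu$ be the degree of its minimal polynomial.*

*(a) If $\nu\ge3$, every real polynomial of degree $2n$ with leading coefficient $q^n$ equals $\chi$ for some real $K$. In particular, AD is possible with any decay rate.*

*(b) If $\nu=2$ and the eigenvalues of $A$ are not real, some $K$ gives AD.*

*(c) Let $\nu=2$ with real eigenvalues and minimal polynomial $\lambda^2-t\lambda+d$. Let $\lambda_-<\lambda_+$ be the roots of $q\lambda^2-t\lambda+d$, and let $R=\lambda_-/\lambda_+$. Some $K$ gives AD if and only if*

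$$\min_{0\le j\le 2n}R^j<\frac{\chi_A(\lambda_-)}{\chi_A(\lambda_+)}<\max_{0\le j\le 2n}R^j. \tag{3}$$

*(d) If $\nu=1$, no $K$ gives AD.*

We prove (b) in Section 2.1, (a) in Section 2.2, and (c) and (d) in Section 2.3.

### 2.1 Coupled slow and fast periodic oscillators

#### 2.1.1 Stability analysis

Let $n=2$. Write $t,d$ for the trace and determinant of $A$, and $t_B,d_B$ for those of $B$. Expanding (2) gives $\chi=q^2\lambda^4+qc_1\lambda^3+c_2\lambda^2+c_3\lambda+c_4$, where

$$c_1=-(t+t_B),\qquad c_3=-(td_B+t_Bd),\qquad c_4=dd_B,$$

$$c_2=d+d_B+tt_B-\delta^2\operatorname{tr}AB=(1+\delta^2)(d+d_B)+qtt_B-4\delta^2\det K. \tag{4}$$

The second form of $c_2$ uses $4\det K=d+d_B-tt_B+\operatorname{tr}AB$. By the Routh–Hurwitz criterion, AD holds exactly when

$$c_1,\ c_3,\ c_4>0,\qquad c_2>q\Big(\frac{c_3}{c_1}+\frac{c_1c_4}{c_3}\Big). \tag{5}$$

*Proof of Theorem 1(b).* In a suitable real basis, $A$ is a direct sum of blocks

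$$\begin{pmatrix}t&-d\\1&0\end{pmatrix},\qquad d>0. \tag{6}$$

It suffices to treat one block. Take $B=\begin{pmatrix}b_1&-k\\0&b_2\end{pmatrix}$ with $b_1<-|t|$ and with $b_2<0$ close to zero. Then $c_1,c_3,c_4$ are positive and do not depend on $k$. Since $\operatorname{tr}AB=tb_1-k$, condition (5) holds for large $k$. ∎

#### 2.1.2 Least mismatch under attractive coupling

Call $K$ *attractive* if its eigenvalues have nonnegative real parts. This class contains all positive semidefinite couplings and all projections, including the coupling used in [6].

**Theorem 2.** *Let $n=2$, and let $A$ be nonscalar with $t>0$ and $d>0$. Some attractive $K$ gives AD if and only if*

$$\frac{(1-\tau)^2}{\tau}>\frac{t^2}{d}. \tag{7}$$

*Proof.* Suppose that an attractive $K$ gives AD, so that $\det K\ge0$. Rescale time to make $d=1$. Put $u=c_1/t>0$ and $x=c_3/c_1>0$. Then $t_B=-t(1+u)$ and $d_B=1+u(1-x)$. Since $(1+\delta^2)/q=1+2r$, equations (4) and (5) give

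$$0<\Big[4r-t^2-\frac{(1-x)^2}{x}\Big]+u\Big[2r(1-x)-t^2-\frac{(1-x)^2}{x}\Big].$$

Each bracket is at most $4r-t^2$. Hence $4r>t^2$, which is (7).

Conversely, bring $A$ to the form (6) and take $K=\operatorname{diag}(\epsilon,0)$. Then $d_B=d$, $c_1=2(\epsilon-t)$ and $c_3=dc_1$. Condition (5) becomes

$$t<\epsilon<\frac t2+\frac{2rd}{t}.$$

This interval is nonempty when (7) holds. ∎

For the Landau–Stuart oscillator, $t=2a$ and $d=a^2+\omega^2$. At the values $a=0.1$, $\omega=2$ of [6], attractive coupling can give AD exactly when $\tau<\tau_c\approx0.905$. For $\tau_c\le\tau<1$, AD remains possible by Theorem 1(b), but only with a repulsive direction in the coupling.

### 2.2 Coupled slow and fast chaotic systems

Chaotic flows have $n\ge3$, and an equilibrium with three distinct eigenvalues has $\nu\ge3$.

*Proof of Theorem 1(a).* Let $\mathcal P_m$ be the space of real polynomials of degree at most $m$. For a real $n\times2n$ matrix $\mathcal K=(K_1,K_2)$, define

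$$\Gamma(\lambda)=\begin{pmatrix}\lambda(q\lambda-A)\\ \lambda-A\end{pmatrix},\qquad \Phi(\mathcal K)=\det\big[\mathcal K\Gamma(\lambda)\big]\in\mathcal P_{2n}.$$

By (2), $\chi=\Phi(I,-B)$. We shall find a zero of $\Phi$ at which its derivative is onto. At $\lambda=\infty$, we understand a quadratic matrix polynomial to mean its coefficient of $\lambda^2$.

Since $\nu\ge3$, there is a real vector $v$ with $v,Av,A^2v$ independent. We have $\Gamma(\lambda)v=\lambda^2e_2+\lambda e_1+e_0$, where

$$e_2=(qv,0),\qquad e_1=(-Av,v),\qquad e_0=(0,-Av).$$

These three vectors are independent. Let $U$ be their complex span.

*Step 1. For every $\lambda\in\mathbb C\cup\{\infty\}$, the relation $\Gamma(\lambda)y\in U$ implies $y\in\mathbb Cv$.*

Write $\Gamma(\lambda)y=\sum\alpha_je_j$. At $\lambda=\infty$ the second component gives $\alpha_0=\alpha_1=0$, so $y=\alpha_2v$.

For finite $\lambda$, subtract $\alpha_0v$ from $y$, so that we may assume $\alpha_0=0$. Since $\lambda(q\lambda-A)=\lambda(\lambda-A)-\delta^2\lambda^2$, the two components give

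$$(\lambda-A)y=\alpha_1v,\qquad \delta^2\lambda^2y=(\lambda\alpha_1-q\alpha_2)v+\alpha_1Av.$$

Apply $\lambda-A$ to the second equation and use the first. The coefficient of $A^2v$ gives $\alpha_1=0$, and that of $Av$ then gives $\alpha_2=0$. Thus $Ay=\lambda y$ and $\delta^2\lambda^2y=0$. As $\delta\ne0$ and $A$ is invertible, $y=0$.

*Step 2. Choice of a zero of $\Phi$.*

Complete $v$ to a real matrix $[v,V]$ of determinant one. Let $\mathcal Z$ be the space of complex matrices $\mathcal K$ that vanish on $U$, and put $M(\lambda)=\mathcal K\Gamma(\lambda)V$.

By Step 1, the columns of $\Gamma(\lambda)V$ are independent modulo $U$. For each $\lambda$, the linear map $\mathcal K\mapsto M(\lambda)$ therefore takes $\mathcal Z$ onto all $n\times(n-1)$ matrices. Among these, the matrices of rank less than $n-1$ have codimension two.

The pairs $(\mathcal K,\lambda)$ at which the rank drops thus form a closed subvariety of $\mathcal Z\times\mathbb P^1$ of dimension at most $\dim\mathcal Z-1$. Its projection is a proper algebraic subset of $\mathcal Z$. Since $\mathcal Z$ is defined over $\mathbb R$, this subset cannot contain all real points. Hence there is a real $\mathcal K^0\in\mathcal Z$ for which $M(\lambda)$ has rank $n-1$ at every $\lambda$, including $\infty$. Also $\Phi(\mathcal K^0)=0$, because $\mathcal K^0\Gamma(\lambda)v=0$.

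*Step 3. The derivative at $\mathcal K^0$ is onto.*

Write $\Phi(\mathcal K)=\det[\mathcal K\Gamma v,\ \mathcal K\Gamma V]$. The first column vanishes at $\mathcal K^0$. The derivative in a direction $\mathcal K'$ is therefore $\det[y(\lambda),M(\lambda)]$, where $y=\mathcal K'\Gamma v$. As the $e_j$ are independent, $y$ ranges over all of $\mathcal P_2^{\,n}$, a space of dimension $3n$.

Suppose that $\det[y,M]\equiv0$. Then $y=M(\lambda)c(\lambda)$ for a rational vector $c$. Since $M$ has full column rank everywhere, $c$ has no pole on the Riemann sphere and is constant. The map $y\mapsto\det[y,M]$ thus has a kernel of dimension $n-1$. Its image has dimension $3n-(n-1)=2n+1$ and is all of $\mathcal P_{2n}$.

*Step 4. Conclusion.*

By the implicit function theorem, the image of $\Phi$ contains a neighbourhood of zero. Given a target polynomial $h$, we can therefore solve $\Phi(K_1,K_2)=\sigma h$ for some small $\sigma>0$. Comparing leading coefficients gives $\det K_1=\sigma$. Then $B=-K_1^{-1}K_2$ gives $\chi=h$. ∎

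No parity condition appears in Theorem 1(a). This differs from delay-induced AD of identical oscillators, which is impossible when $A$ has an odd number of positive eigenvalues [14]. Here $\det A\det B>0$ forces $B$ to be unstable in that case, so the difference mode acts like the unstable controller of Pyragas [15].

As an explicit example, take the origin of the Lorenz system with parameters $10,\ 28,\ 8/3$. It has one positive eigenvalue. Leave the stable variable $z$ uncoupled, and in the $(x,y)$ plane take

$$A=\begin{pmatrix}-10&10\\28&-1\end{pmatrix},\qquad K=\begin{pmatrix}-6&5+6/\delta^2\\14&0\end{pmatrix}.$$

Then $c_1=10$, $c_2=53+19\delta^2$, $c_3=248$ and $c_4=540$. The right side of the last inequality in (5) is less than $47$. So the origin of the pair is stable for every $\tau\in(0,1)$.

### 2.3 The remaining equilibria

*Proof of Theorem 1(d).* Here $A=aI$ with $a>0$. By (2), $\chi$ is the product of the quadratics $q\lambda^2-(a+b)\lambda+ab$ over the eigenvalues $b$ of $B$. Suppose that both roots of one quadratic lie in the left half-plane. Their sum and the sum of their reciprocals give

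$$\operatorname{Re}(a+b)<0,\qquad \operatorname{Re}(1/a+1/b)<0.$$

The first inequality implies $|b|>a$ and the second implies $|b|<a$, a contradiction. ∎

For part (c) we use Sourour's theorem [13]. It states that a nonscalar invertible $n\times n$ matrix over a field is a product of two matrices with any prescribed eigenvalues in that field, provided that the product of these $2n$ eigenvalues equals its determinant.

*Proof of Theorem 1(c).* The roots $\lambda_\pm$ are real, distinct and nonzero. Since $A$ has a positive eigenvalue, $\lambda_+>0$. Also

$$\lambda_\pm^2-t\lambda_\pm+d=\delta^2\lambda_\pm^2\ne0,$$

so neither root is an eigenvalue of $A$. From $(\lambda-A)(\lambda-t+A)=\lambda^2-t\lambda+d$ we obtain $\delta^2\lambda_\pm^2(\lambda_\pm-A)^{-1}=\lambda_\pm-t+A$. Substitution in (2) gives

$$\chi(\lambda_\pm)=\chi_A(\lambda_\pm)\det(t-2A-B). \tag{8}$$

Put $\phi(z)=(z-\lambda_-)/(z-\lambda_+)$. The middle term of (3) is $\det\phi(A)$. The map $\phi$ takes the negative real axis onto $(R,1)$, and the left half-plane onto the open disc with that diameter.

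The products of $2n$ numbers from $(R,1)$ fill exactly the open interval in (3). Indeed, the product is affine in each factor, so its extremes on the closed cube are among the powers $R^j$. These are nonzero, and a nonzero product can be moved either way inside the open cube.

*Necessity.* Let $\chi$ be Hurwitz, with roots $s_j$. Then $\chi(\lambda_+)\ne0$, and (8) gives $\prod_j\phi(s_j)=\det\phi(A)$. A conjugate pair of roots contributes $|\zeta|^2$ for some $\zeta$ in the disc. One of $\pm|\zeta|$ lies in $(R,1)$, so this contribution is a product of two numbers from $(R,1)$. Hence (3) holds.

*Sufficiency.* If (3) holds, choose $s_1,\dots,s_{2n}<0$ with $\prod_j\phi(s_j)=\det\phi(A)$. The matrix $\phi(A)$ is real, invertible and nonscalar, and no $\phi(s_j)$ equals $1$. Sourour's theorem therefore gives real matrices $P_1,P_2$, whose eigenvalues together are the $s_j$, such that $\phi(P_1)\phi(P_2)=\phi(A)$.

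Write $\hat P=P-\lambda_+$ for any matrix $P$, so that $\phi(P)=I+(\lambda_+-\lambda_-)\hat P^{-1}$. The factorization becomes

$$\hat P_1\hat A^{-1}\hat P_2=\hat P_1+\hat P_2+\lambda_+-\lambda_-.$$

With $E=P_1-A$, it follows that

$$E\,(\hat A^{-1}P_2\hat A-A)=(A-\lambda_-)(A-\lambda_+)=-rA^2.$$

Thus $E$ is invertible. The matrix $P_3=E\hat A^{-1}P_2\hat AE^{-1}$ is similar to $P_2$ and satisfies $P_3E=P_1A-A^2/q$. Take $B=q(P_1+P_3)-A$. Then $BA=qP_3P_1$, so

$$q\lambda^2-(A+B)\lambda+BA=q(\lambda-P_3)(\lambda-P_1).$$

By (2), the roots of $\chi$ are the $s_j$. ∎

For $n=2$, the middle term of (3) is $R^2$, and (3) fails only at $R=-1$. Among invertible planar Jacobians, the only ones that cannot be stabilized are therefore the positive multiples of the identity and the saddles of zero trace.

## 3 Networks of slow and fast systems

We return to (1) with $N\ge2$. The network may be weighted and directed. "Connected" means strongly connected. Recall that $A$ is *cyclic* if $\nu=n$, which holds whenever its eigenvalues are distinct.

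**Theorem 3.** *Let $A$ be cyclic. Assume either that $n\ge4$, or that $n=3$ and $A$ has negative trace or a nonreal eigenvalue. Put $k=1$ if $n=3$, and $k=2$ if $n\ge4$.*

*(a) Suppose that $\det(-A)>0$. For every connected network and all time scales $\tau_i$ that are not all equal, there is a projection $G=G^2$ of rank $n-k$ that gives AD for all sufficiently large $\epsilon$. For undirected networks, $G$ can be chosen to depend only on $A$ and the list of time scales.*

*(b) Suppose that $\det(-A)\le0$. On the complete graph with unit weights and odd $N$, no choice of $G$, $\epsilon$ and time scales gives AD.*

The coupling in (a) is attractive. In suitable linear coordinates it is ordinary diffusion in all but $k$ of the variables. Theorem 2 shows that (a) fails for $n=2$.

Part (b) follows from

$$\det(-J)=\Big(\prod_i\tau_i^n\Big)\det(-A)\,\det(\epsilon NG-A)^{N-1}\le0,$$

since a Hurwitz matrix has $\det(-J)>0$. We prove (a) in the next three subsections.

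### 3.1 Choice of the coupled variables

Choose distinct numbers $\beta_1,\dots,\beta_k>0$ and real polynomials $p_1,\dots,p_k$ of degree at most $n-k-2$. They will be fixed in Section 3.3. Put $b(\lambda)=\prod_l(\lambda+\beta_l)$ and expand

$$\frac{\chi_A}{b}=g_0+\sum_l\frac{\gamma_l}{\lambda+\beta_l},$$

where $g_0$ is monic of degree $n-k$ and the $\gamma_l$ are constants. Define

$$g=g_0-\sum_lp_l,\qquad h_l=-\gamma_l-(\lambda+\beta_l)p_l.$$

Then

$$g-\sum_l\frac{h_l}{\lambda+\beta_l}=\frac{\chi_A}{b}. \tag{9}$$

Let $C$ be the companion matrix of $g$, and let $e$ be the cyclic vector for which $\operatorname{adj}(\lambda-C)e=(1,\lambda,\dots,\lambda^{n-k-1})^T$. Let $f_l$ be the row of coefficients of $h_l$, so that $f_l\operatorname{adj}(\lambda-C)e=h_l$. Consider the linear system

$$\dot y=Cy+e\sum_lz_l,\qquad \dot z_l=f_ly-\beta_lz_l. \tag{10}$$

Eliminating the $z_l$ and using (9) shows that its characteristic polynomial is $\chi_A$.

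The matrix of (10) is cyclic. To see this, take the vector with $y=0$ and with $z=1$ if $k=1$, or $z=(1,-1)$ if $k=2$. The invariant subspace that it generates contains the whole $z$-space, because $\beta_1\ne\beta_2$ in the second case. It then contains $(e,0)$, and hence every vector.

Two real cyclic matrices with the same characteristic polynomial are similar. So (10) is $\dot X=AX$ in suitable real coordinates. We take $G$ to be the projection $(y,z)\mapsto(y,0)$.

### 3.2 Strong coupling

Let $\pi$ be the positive left null vector of $L$ with $\sum\pi_i=1$, and write $\langle u\rangle=\sum_i\pi_iu_i$. For an undirected network, $\pi_i=1/N$. Put

$$m=\langle1/\tau\rangle,\qquad \mu_i=\frac1{m\tau_i},\qquad \lambda=ms.$$

Then $\langle\mu\rangle=1$, and the $\mu_i$ are not all equal to one.

The matrix $D_\tau L$ is the Laplacian of a connected network. Its zero eigenvalue is simple, with left eigenvector $(\pi_i\mu_i)$, and its other eigenvalues have positive real part. Set $\bar y=\langle\mu y\rangle$ and $\tilde y_i=y_i-\bar y$. In the variables $(\bar y,z)$ and $\tilde y$,

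$$J=\begin{pmatrix}J_{11}&J_{12}\\J_{21}&J_{22}-\epsilon\Lambda\end{pmatrix},$$

where $-\Lambda$ is Hurwitz and the blocks $J_{ab}$ do not depend on $\epsilon$.

If $J_{11}$ is Hurwitz, then so is $J$ for all large $\epsilon$. Indeed, add quadratic Lyapunov functions for $J_{11}$ and $-\Lambda$. With $u=(\bar y,z)$ and a constant $c$, the derivative of the sum is at most

$$-|u|^2+c|u||\tilde y|-(\epsilon-c)|\tilde y|^2,$$

which is negative definite for large $\epsilon$.

The eigenvalue equations of $J_{11}$ are

$$\lambda\bar y=C\bar y+e\sum_l\langle z_l\rangle,\qquad(\mu_i\lambda+\beta_l)z_{il}=f_l\bar y.$$

Up to a positive constant, its characteristic polynomial is therefore

$$\psi=\Delta\cdot\Big[g-\sum_lh_l\Big\langle\frac1{\mu\lambda+\beta_l}\Big\rangle\Big],\qquad\Delta=\prod_{i,l}(\mu_i\lambda+\beta_l). \tag{11}$$

The mismatch enters through the function

$$T(x)=\frac1{x+1}\Big\langle\frac{(1-\mu)^2}{\mu x+1}\Big\rangle.$$

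Use $\langle1-\mu\rangle=0$ and apply twice the identity

$$\frac1{\mu x+1}=\frac1{x+1}+\frac{(1-\mu)x}{(x+1)(\mu x+1)}.$$

This gives

$$(\lambda+\beta_l)\Big\langle\frac1{\mu\lambda+\beta_l}\Big\rangle=1+Q_l,\qquad Q_l=\frac{\lambda^2}{\beta_l^2}\,T(\lambda/\beta_l). \tag{12}$$

Now take $p_l=\kappa\beta_l(\lambda+1)^{n-k-2}$ with $\kappa>0$. Equations (9), (11) and (12) yield

$$\psi=\Delta\,(\Psi+\kappa\lambda^2Z), \tag{13}$$

where

$$\Psi=\frac{\chi_A}{b}+\sum_l\frac{\gamma_lQ_l}{\lambda+\beta_l},\qquad Z=(\lambda+1)^{n-k-2}\sum_l\beta_l^{-1}T(\lambda/\beta_l).$$

Neither $\Psi$ nor $Z$ depends on $\kappa$.

### 3.3 Stability of the reduced system

The product $\Delta\Psi$ is a polynomial, since it equals $\psi$ at $\kappa=0$. The product $\Delta Z$ is also a polynomial, since by (12) each $\Delta Q_l$ is a polynomial divisible by $\lambda^2$. Both have positive leading coefficients, and $\deg(\Delta\Psi)=\deg(\Delta Z)+4$.

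The polynomial $\Delta Z$ is Hurwitz. To see this, note that $T(x)>0$ for real $x\ge0$. If $\operatorname{Re}x\ge0$ and $\operatorname{Im}x>0$, each factor $1/(x+1)$ and $1/(\mu_ix+1)$ has argument in $(-\pi/2,0)$, so $\operatorname{Im}T(x)<0$. By conjugate symmetry, $Z$ has no zero in the closed right half-plane.

Expand

$$\frac\Psi Z=C_0\big(1+S_0\lambda+O(\lambda^2)\big)\quad(\lambda\to0),$$

$$\frac\Psi Z=C_\infty\lambda^4\big(1+S_\infty\lambda^{-1}+O(\lambda^{-2})\big)\quad(\lambda\to\infty).$$

Here $C_\infty>0$. Also $C_0>0$, because $\Psi(0)=\det(-A)/b(0)>0$.

Let $\kappa\to\infty$ in (13). All but four roots of $\psi$ tend to the roots of $\Delta Z$. Of the other four, two tend to zero and two to infinity. Solving $\Psi/Z=-\kappa\lambda^2$ gives these as

$$\lambda=\pm i\sqrt{\frac{C_0}\kappa}-\frac{C_0S_0}{2\kappa}+O(\kappa^{-3/2}),\qquad \lambda=\pm i\sqrt{\frac\kappa{C_\infty}}-\frac{S_\infty}2+O(\kappa^{-1/2}).$$

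Hence $\psi$ is Hurwitz for large $\kappa$, provided that $S_0>0$ and $S_\infty>0$. It remains to arrange this by choosing the $\beta_l$.

Let $\mathsf E$ denote the average with weights proportional to $\pi_i(1-\mu_i)^2$. Put

$$\theta_0=\mathsf E\mu,\qquad\theta_\infty=\frac{\mathsf E\mu^{-2}}{\mathsf E\mu^{-1}}.$$

Both are positive. By the Cauchy–Schwarz inequality, $\theta_0\theta_\infty\ge\mathsf E\mu\;\mathsf E\mu^{-1}\ge1$.

Up to positive constant factors, $T$ has the expansion $1-(1+\theta_0)x+\cdots$ at zero and $x^{-2}\big(1-(1+\theta_\infty)/x+\cdots\big)$ at infinity. The difference $\Psi-\chi_A/b$ is $O(\lambda^2)$ at zero and $O(1/\lambda)$ at infinity, so it affects neither $S_0$ nor $S_\infty$. We obtain

$$S_\infty=(1+\theta_\infty)\frac{\sum\beta_l^2}{\sum\beta_l}-\sum\beta_l-\operatorname{tr}A-(n-k-2),$$

$$S_0=(1+\theta_0)\frac{\sum\beta_l^{-2}}{\sum\beta_l^{-1}}-\sum\beta_l^{-1}-\operatorname{tr}A^{-1}-(n-k-2).$$

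*Case $n\ge4$.* Take $\beta_1=\beta$ and $\beta_2=1/\beta$. As $\beta\to\infty$, we have $S_\infty\sim\theta_\infty\beta$ and $S_0\sim\theta_0\beta$. Both are positive for large $\beta$.

*Case $n=3$.* The conditions are

$$\theta_\infty\beta_1>\operatorname{tr}A,\qquad\theta_0/\beta_1>\operatorname{tr}A^{-1}.$$

They can be met if either trace is nonpositive. Since $\theta_0\theta_\infty\ge1$, they can also be met if both traces are positive with product less than one.

If $\operatorname{tr}A>0$, the hypothesis gives eigenvalues $\alpha\pm i\omega$ and $-\gamma$ with $\omega\neq0$. Here $\gamma>0$ because $\det(-A)>0$, and so $\alpha>0$. Then

$$\operatorname{tr}A\,\operatorname{tr}A^{-1}=1-\frac{2\alpha\,[(\alpha-\gamma)^2+\omega^2]}{\gamma(\alpha^2+\omega^2)}<1,$$

as required.

We fix first the $\beta_l$, then $\kappa$, and finally take $\epsilon$ large. The resulting $G$ depends only on $A$ and the pairs $(\pi_i,\tau_i)$. This proves Theorem 3. ∎

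### 3.4 Rössler and Lorenz networks

For the Rössler system $\dot x=-y-z$, $\dot y=x+ay$, $\dot z=b+z(x-c)$, take the equilibrium used in [6]. It has $x^*=az^*=(c-\sqrt{c^2-4ab})/2$. For both parameter sets of [6], namely $(a,b,c)=(0.1,0.1,4)$ and $(0.2,0.2,5.7)$,

$$\det(-A)=\sqrt{c^2-4ab}>0,\qquad\operatorname{tr}A=a+x^*-c<0.$$

The vector $(0,1,0)$ is cyclic because $z^*\ne0$.

For the Lorenz system with $(a,b,c)=(10,28,8/3)$, in the notation of [6], either nonzero equilibrium has

$$\det(-A)=2ac(b-1)>0,\qquad\operatorname{tr}A=-(a+c+1)<0.$$

The vector $(0,0,1)$ is cyclic.

Theorem 3(a) applies in each case. Any connected network of these systems, with one node slower than the rest by any amount, has AD under sufficiently strong diffusion in two suitably chosen linear coordinates.

## 4 Conclusion

For a pair of slow and fast systems, Theorem 1 decides in every case whether diffusive coupling can produce AD. The need for a sufficient mismatch is unavoidable for planar oscillators with attractive coupling, where (7) gives its exact size. For the Rössler and Lorenz systems it comes from the choice of coupled variables. With other linear coordinates, any mismatch suffices on any connected network.

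These results concern local stability and give no estimate of the basin of attraction. The coupling matrix is adapted to the equilibrium and to the time scales. If $A$ has an eigenvalue with positive real part, the norm of $\epsilon G$ must diverge as the mismatch vanishes, since at equal time scales the spectrum of $J$ contains a positive multiple of that of $A$. The optimal rate of this divergence is not determined here, and the frequency-synchronized states of [6] are not treated.
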